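\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcounter{claims}
\newenvironment{claims}{\refstepcounter{claims}\par\medskip\noindent{\bf(\theclaims)}~~\itshape}{\par\medskip}
\newcommand{\mf}{\operatorname{mf}}
\newcommand{\dist}{\operatorname{dist}}

\title{Excluded topological minors:\\ exact degrees and polynomial bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak proved that a graph with no topological minor $H$ is a clique-sum of graphs that have almost bounded degree or are almost embedded in a way that is impossible for $H$. We show that all constants of his theorem can be taken polynomial in $|V(H)|$. This follows from a sharper theorem relative to a tangle, also with polynomial bounds, in which the surface and each vortex have their own degree bound, and $H$ itself has no embedding that obeys these bounds. It strengthens the theorem of Liu and Thomas, which has the single threshold $\Delta(H)$. We also show that the threshold $\Delta(H)$ cannot be attained in the clique-sum form, and we disprove Dvo\v{r}\'ak's conjecture on graphs with no subdivision of $K_5$.
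\end{abstract}

By the structure theorem of Robertson and Seymour~\cite{rs16}, a graph with no minor $H$ is a clique-sum of graphs that almost embed in surfaces in which $H$ does not embed. Grohe and Marx~\cite{gm} found an analogue for topological minors, whose pieces either almost embed in a surface of bounded genus or have few vertices of large degree. Dvo\v{r}\'ak~\cite{dv} tied the embedded pieces to the embeddings of $H$. His result needs some definitions.

Surfaces are compact and connected, and their boundary components are called \emph{cuffs}. Genus means Euler genus. An embedded graph meets the boundary only in vertices. A curve is \emph{normal} if it meets the graph only in vertices, and its \emph{length} is the number of its visits to vertices, ends included. \emph{Distances} in embedded graphs are always measured by normal curves. We write $\mf(H,\Sigma)$ for the least number of faces that cover all vertices of degree at least four, over all embeddings of $H$ in $\Sigma$ with its cuffs capped; it is $\infty$ if there is no embedding.

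Let $G_0$ be embedded in a surface with cuffs $B_1,\dots,B_k$. Let $G_1,\dots,G_k$ be disjoint graphs, edge-disjoint from $G_0$, where $G_i$ shares with $G_0$ exactly the vertices $x_1,\dots,x_l$ lying on $B_i$, in this order. Suppose that $G_i$ has a path decomposition $R_1,\dots,R_l$ of width at most $p$ with $x_j\in R_j$. Then $G_0\cup\dots\cup G_k$ is an \emph{outgrowth} of $G_0$ by the \emph{vortices} $G_1,\dots,G_k$ of \emph{depth} at most $p$.

A graph in a disk is \emph{$(n,b,D,m,a)$-basic} if it has at most $n$ boundary vertices, and all but at most $a$ of its vertices of degree greater than $D$ are within distance $m$ of a set of fewer than $b$ vertices. To \emph{paste} a graph in a disk into a face bounded by a cycle is to draw it there, identifying its boundary vertices with the vertices of the cycle. An \emph{$(n,b,D,m,a)$-patch} is built from such basic graphs by repeated pasting. An \emph{$(n,b,D,m,a)$-expansion} of an outgrowth arises by pasting patches into distinct faces of $G_0$ and passing to a subgraph of the embedded part.

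\begin{theorem}[Dvo\v{r}\'ak~\cite{dv}]\label{thm-dv}
For each graph $H$ there are $n,D,m,k,p,a$ such that every graph with no topological minor $H$ is a clique-sum of graphs each of which, after deleting at most $a$ vertices,
\begin{itemize}
\item[(D1)] has maximum degree at most $D$, or
\item[(D2)] is an outgrowth, by at most $k$ vortices of depth at most $p$, of a graph in a surface in which $H$ does not embed, or
\item[(D3)] is an $(n,\mf(H,S^2),D,m,a)$-expansion of an outgrowth $G''$, by at most $k$ vortices of depth at most $p$, of a graph in a surface $\Sigma$ with $2\le\mf(H,\Sigma)<\infty$, where fewer than $\mf(H,\Sigma)$ vortices together contain all vertices of $G''$ of degree greater than $D$.
\end{itemize}
\end{theorem}

Erde and Wei\ss auer~\cite{ew} improved the bounds of Grohe and Marx. Gorsky, Seweryn and Wiederrecht~\cite{gsw} obtained polynomial bounds for the theorem of Robertson and Seymour, and hence for that of Grohe and Marx. Gorsky, Protopapas and Wiederrecht~\cite{gpw} did the same for confining a set of small bidimensionality to vortices. These results do not give the condition in (D3), and the proof in~\cite{dv} iterates its bounds a number of times that grows with $H$. Our first result removes this loss.

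\begin{theorem}\label{thm-poly}
Theorem~\ref{thm-dv} holds with $n,D,m,k,p,a\le |V(H)|^{O(1)}$.
\end{theorem}

In Theorem~\ref{thm-dv}, the threshold $D$ is much larger than the degrees of $H$. Liu and Thomas~\cite{lt} reduced it to $\Delta(H)$ by working relative to a tangle; see also Liu~\cite{liu}. A tangle~\cite{rs10} of order $\theta$ in $G$ selects, for each set $X$ of fewer than $\theta$ vertices, a \emph{big} component $C(X)$ of $G-X$. For $v\notin A$, the degree of $v$ as seen from the tangle is
$$\kappa_A(v)=\min\{|S| : v\notin S,\ v\notin C(A\cup S)\},$$
which is $\infty$ if there is no such $S$. Liu and Thomas find a set $A$ of bounded size such that either $\kappa_A<\Delta(H)$ everywhere, or $G-A$ is almost embedded in a surface $\Sigma$; if $H$ embeds in $\Sigma$, then the vertices with $\kappa_A\ge\Delta(H)$ lie in fewer than $\mf(H,\Sigma)$ vortices. Their bound on $|A|$ is at least exponential in $\Delta(H)$. Moreover, their last outcome need not be an obstruction to $H$, since $\mf$ counts vertices of degree four, and these may occur anywhere on the surface.

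We use obstructions that take every degree into account. A \emph{template} $(\Sigma;d_0;d_1,\dots,d_k)$ consists of a surface $\Sigma$ with cuffs $B_1,\dots,B_k$ and numbers with $3\le d_0\le d_i\le\infty$. A graph \emph{fits} the template if it embeds in $\Sigma$ so that interior vertices have degree at most $d_0$ and vertices on $B_i$ have degree at most $d_i$. Fitting is inherited by topological minors. Thus, if $H$ does not fit a template, then no graph fitting it contains a subdivision of $H$.

For $W\subseteq V(G)$, the \emph{torso} $\tau(W)$ is obtained from $G[W]$ by making $N(K)$ a clique for each component $K$ of $G-W$. The set $W$ is \emph{$c$-central} if each such $K$ satisfies $|N(K)|\le c$ and $K\ne C(N(K))$. The following is our main result.

\begin{theorem}\label{thm-main}
For each graph $H$ there are $c<\theta\le|V(H)|^{O(1)}$ with the following property. Let $G$ have no topological minor $H$, and fix a tangle of order at least $\theta$ in $G$. Then there is a set $A$ of at most $c$ vertices such that one of the following holds.
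\begin{itemize}
\item[(i)] $\kappa_A(v)<\Delta(H)$ for every $v\notin A$.
\item[(ii)] There are a template $(\Sigma;d_0;d_1,\dots,d_k)$ that $H$ does not fit, with $k$ and the genus at most $c$, and a $c$-central set $W\supseteq A$, such that $\tau(W)-A$ is an outgrowth of a graph $G_0$ in $\Sigma$ by vortices $G_1,\dots,G_k$ of depth at most $c$. For every $v\notin A$ with $\kappa_A(v)>d_0$ there is $i\ge1$ such that $\kappa_A(v)\le d_i$, and $v$ lies in $V(G_i)\setminus V(G_0)$ or in a component $K$ of $G-W$ with $N(K)\setminus A\subseteq V(G_i)$.
\end{itemize}
\end{theorem}

If $H$ embeds in the surface of (ii), then $d_0<\Delta(H)$ and fewer than $\mf(H,\Sigma)$ cuffs have $d_i\ge\Delta(H)$, since otherwise $H$ would fit. Up to the translation between torsos and segregations, this is the theorem of Liu and Thomas, now with polynomial bounds. To see that Theorem~\ref{thm-main} says more, let $H$ be the double wheel with a rim of length $n\ge5$. On the sphere, the earlier theorem allows $\kappa_A=n-1$ throughout the surface, together with $\lceil n/2\rceil-1$ unrestricted vortices. In (ii), either $d_0=3$, or at most one vortex has vertices with $\kappa_A\ge n$.

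One would like to have exact degrees in the clique-sum form as well, and Liu and Thomas remark that they could not obtain this. It is in fact impossible.

\begin{proposition}\label{prop-degree}
For $H=K_{3s+2}$, Theorem~\ref{thm-dv} requires $D\ge4s-1$, whatever the other constants are. This exceeds $\Delta(H)$ for $s\ge3$.
\end{proposition}

Finally, Dvo\v{r}\'ak~\cite[Conjecture 1]{dv} conjectured that for $H=K_5$ every piece can be taken to be planar or to have boundedly many vertices of large degree. This fails even if apex vertices and genus are allowed.

\begin{proposition}\label{prop-k5}
For every $c$, some graph with no topological minor $K_5$ is not a clique-sum of graphs that, after deleting at most $c$ vertices, have maximum degree at most $c$ or genus at most $c$.
\end{proposition}

Theorems~\ref{thm-poly} and~\ref{thm-main} are proved in Section~\ref{sec-struct}, and the two propositions in Section~\ref{sec-ex}.

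\section{Proof outline}

As in~\cite{dv,gm,lt}, we distinguish whether the tangle controls a large clique minor. If it does, a packing argument gives outcome (i). The objects that we pack are trees of polynomial size, measured in a suitable central set, and this avoids the exponential bound of~\cite{lt}.

Otherwise the theorem of~\cite{gsw} gives an almost embedding, which we equip with a template having no degree restrictions. As long as $H$ fits the template, we try to build a subdivision of $H$. This needs many distant vertices of degree $d_0$ on the surface, and many consecutive vertices of degree $d_i$ in the $i$-th vortex. If the former are missing, we enlarge the vortices, add a few new ones, and decrease $d_0$. If the latter are missing, we delete a few vertices and decrease $d_i$.

The bounds stay polynomial because the distance required between the chosen vertices depends neither on the depth of the vortices nor on the number of deleted vertices. All losses are therefore additive. We also need a polynomial form of the theorem of Robertson and Seymour~\cite{rs7} on disjoint paths in a surface, which we prove in Section~\ref{sec-link}.

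\section{Notation and auxiliary results}

Graphs are simple, and curves are piecewise linear. An arc is \emph{proper} if it meets the boundary exactly in its ends. We put $h=|V(H)|$ and $\Delta=\max(3,\Delta(H))$, and we assume $h\ge2$. A number is \emph{bounded} if it is at most a fixed polynomial in $h$. The function $C$ will be applied only to sets whose size is bounded independently of $\theta$, and $\theta$ is chosen last, larger than all these sizes.

We have $C(Y)\subseteq C(X)$ for $X\subseteq Y$; any choice of components with this property is a \emph{haven}. Only Lemma~\ref{lem-clique} uses more of a tangle than its haven. A set $Y$ is \emph{small} if it is disjoint from $C(N(Y))$. Considering $C(X\cup N(Y))$ shows that $Y$ is small whenever it is disjoint from some $C(X)$. A set is \emph{central} if it is $c$-central for a bounded $c$. If $W$ is central, then every $C(X)$ meets $W$, and $X\mapsto C(X)\cap W$ is a haven of $\tau(W)$. A \emph{$d$-fan} from $v$ to a set consists of $d$ paths from $v$ to that set, disjoint except for $v$, each meeting the set only in its end.

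We use the following three results.

\begin{theorem}[Gorsky, Seweryn and Wiederrecht~\cite{gsw}]\label{thm-gsw}
There is a polynomial $f$ such that every graph with no $K_m$ minor is a clique-sum of graphs that, after deleting at most $f(m)$ vertices, are outgrowths of graphs in surfaces of genus at most $f(m)$ by at most $f(m)$ vortices of depth at most $f(m)$.
\end{theorem}

\begin{theorem}[Robertson and Seymour~\cite{rs13}; see \cite{ew} for this form]\label{thm-root}
Let $Z\subseteq V(G)$, and let $G$ have a model of $K_m$ with $m\ge2|Z|$. Suppose that for no $X$ with $|X|<|Z|$ does a branch set lie in a component of $G-X$ disjoint from $Z$. Then $G$ has a model of $K_{|Z|}$ with a vertex of $Z$ in each branch set.
\end{theorem}

\begin{theorem}[Matou\v{s}ek, Sedgwick, Tancer and Wagner~\cite{mstw}]\label{thm-untangle}
Given two systems of $m$ and $n$ proper arcs in a surface, the arcs of each system being disjoint, there is a homeomorphism fixing the boundary pointwise that maps the second system to one crossing the first $O((m+n)^4)$ times. The implied constant is absolute.
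\end{theorem}

The next lemma is an uncrossing argument of the kind used for lean and unbreakable decompositions~\cite{cygan}.

\begin{lemma}\label{lem-star}
For each bounded $q\ge1$ there is a $q$-central set $U$ such that $|U\setminus C(X)|\le2q^2$ whenever $|X|\le q$. Every $v\in U$ with $\kappa_\emptyset(v)\le q$ has degree at most $3q^2$ in $\tau(U)$.
\end{lemma}
\begin{proof}
Take a $q$-central set $U$ of minimum size. Suppose that some small set $Y$ has $|N(Y)|\le q$ and $|Y\cap U|>q|N(Y)|$, and choose it with $|N(Y)|$ minimum. Let $K$ be a component of $G-U$. Passing from $Y$ to $Y\setminus N[K]$ loses at most $q$ vertices of $U$, so $|N(Y\setminus N[K])|\ge|N(Y)|$. We have
$$N(Y\setminus N[K])\subseteq (N(Y)\setminus K)\cup(N(K)\cap Y),$$
and the same with $Y$ and $K$ exchanged. Adding the sizes gives $|N(K\setminus N[Y])|\le|N(K)|$. Hence $(U\setminus Y)\cup N(Y)$ is $q$-central and smaller than $U$, a contradiction. Taking $Y=V(G)\setminus(X\cup C(X))$ now gives $|U\setminus C(X)|\le q^2+q$.

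If $S$ witnesses $\kappa_\emptyset(v)\le q$, then each neighbor of $v$ in $\tau(U)$ lies outside $C(S)$ or is adjacent to a component of $G-U$ meeting $S$.
\end{proof}

The following lemma adapts arguments of~\cite{gm,ew}. A model of $K_{3m}$ is \emph{controlled} if $C(X)$ contains a branch set whenever $|X|<m$. In that case $C(X)$ contains all branch sets disjoint from $X$.

\begin{lemma}\label{lem-localize}
If there is no controlled model of $K_{3m}$, then there is an $m$-central set $W$ such that $\tau(W)$ has no $K_{3m}$ minor.
\end{lemma}
\begin{proof}
Choose a minimal $m$-central set $W$ for which $G$ has a model $(V_w)_{w\in W}$ of $\tau(W)$ with $w\in V_w$. Suppose that $\tau(W)$ has a model $(Z_i)$ of $K_{3m}$. It lifts to a model in $G$, so for some $X$ with $|X|<m$ the component $C(X)$ contains no lifted branch set. Put $X'=\{w:V_w\cap X\ne\emptyset\}$. Then $C(X')$ contains no $Z_i$. Indeed, otherwise a path in $\tau(W)-X'$ would join $Z_i$ to $C(X\cup X')$, and it would lift to $G-X$.

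Replace $X'$ by a smallest subset of $W$ such that $C(X')$ contains no $Z_i$. Let $J$ be the component of $\tau(W)-X'$ containing the at least $2m$ branch sets that avoid $X'$. If a smaller set $X''$ separated one of them from $X'$ in $\tau(W)[J\cup X']$, then their component in $\tau(W)-X''$ would lie in $J$ and so would not be big, contradicting the choice of $X'$. Theorem~\ref{thm-root} thus gives a clique model rooted at $X'$ within $J\cup X'$. Now $W\setminus J$ contradicts the choice of $W$.
\end{proof}

\section{Layouts}

We describe almost embeddings in a form that is easy to modify. A \emph{layout} of \emph{depth} $p\ge2$ consists of sets $A\subseteq W\subseteq V(G)$, a surface $\Sigma$, a subgraph $\Gamma$ of $\tau(W)-A$ embedded in $\Sigma$, and a set of \emph{vortex vertices} in $W\setminus A$. The vertices of $\Gamma$ are called \emph{nodes}. Each vortex vertex $z$ has an \emph{interval} $I_z$, which is an open arc of a cuff or a whole cuff. Two vortex vertices \emph{touch} if the closures of their intervals meet. We require the following.
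\begin{itemize}
\item Each component of $G-W$ is small and has at most $2p$ neighbors outside $A$.
\item Each vertex of $W\setminus A$ is a node or a vortex vertex. A node $x$ is a vortex vertex exactly when $x\in\partial\Sigma$, and then $x\in I_x$.
\item No node is an end of an interval, and no point lies in more than $p$ intervals.
\item Each edge of $\tau(W)-A$ outside $\Gamma$ joins touching vortex vertices.
\end{itemize}
The \emph{complexity} of a layout or of its surface is $2-\chi(\Sigma)$, that is, the genus plus the number of cuffs. In all our layouts, the depth, the complexity and $|A|$ will be bounded.

A component of $G-W$ is \emph{light} if it has at most three neighbors outside $A$, and \emph{heavy} otherwise. The layout is \emph{proper} if for each heavy component these neighbors are pairwise touching vortex vertices. In a proper layout, a vertex \emph{belongs} to a cuff if it is a vortex vertex of that cuff or lies in a heavy component attached to it.

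\begin{lemma}\label{lem-node}
In every layout, $C(X)$ contains a node for each set $X$ of bounded size.
\end{lemma}
\begin{proof}
Suppose not, and assume $A\subseteq X$. The set $C(X)\cap W$ is connected in the torso, so it consists of vortex vertices of one cuff. Choose points $x_0,\dots,x_l=x_0$ around this cuff, none an end of an interval, so that each interval of the cuff contains one. Let $S_i$ consist of the vertices whose intervals contain $x_i$. The intervals of $C(X\cup S_0\cup S_i)\cap W$ lie all after $x_i$ or all before $x_i$. The former holds for $i=0$ and the latter for $i=l$. Hence for some $i$, the intervals of the nonempty set $C(X\cup S_0\cup S_i\cup S_{i+1})\cap W$ lie between $x_i$ and $x_{i+1}$, which is impossible.
\end{proof}

\begin{lemma}\label{lem-convert}
Delete from $W$ the vortex vertices whose intervals contain no node, and cap the cuffs without nodes. The resulting set $W'$ is central, and $\tau(W')-A$ is an outgrowth of $\Gamma$ by vortices of depth at most $3p$, formed by the remaining vortex vertices of the cuffs.
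\end{lemma}
\begin{proof}
Let $x_1,\dots,x_l,x_{l+1}=x_1$ be the nodes on a cuff, and let $S_j$ consist of the vertices whose intervals contain $x_j$. Each new component has its neighbors in some $A\cup S_j\cup S_{j+1}$, or in $A$, and it is small by Lemma~\ref{lem-node}. Use the bags $S_1\cup S_j\cup S_{j+1}$.
\end{proof}

A \emph{cut} is a simple closed curve or proper arc $\sigma$, together with a set $S$ of nodes such that $\sigma$ is disjoint from $\Gamma-S$. A closed cut avoids $\partial\Sigma$, and an arc avoids the ends of intervals. The \emph{order} of the cut is $|S|$. Let $X_\sigma$ consist of $A$, $S$, and the at most $2p$ vertices whose intervals contain an end of $\sigma$. The cut has one or two sides in $\Sigma$. Each vertex of $W\setminus X_\sigma$ lies on one side, and no torso edge joins different sides. The side containing $C(X_\sigma)\cap W$ is \emph{big}, and the other side, if there is one, is \emph{small}. By Lemma~\ref{lem-node}, enlarging $S$ does not change this. The cut is \emph{trivial} if it has a small side and this side is a disk.

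We use the following operations; similar ones appear in~\cite{dkmw}. Each turns a layout into a layout and preserves properness, and none adds anything to $\Gamma$.

\begin{description}
\item[Deletion.] Move vertices of $W$ to $A$.

\item[Puncture.] Remove a small open disk from a face.

\item[Surgery] along a nontrivial cut. Move $X_\sigma$ to $A$, cut $\Sigma$ along $\sigma$, and discard the small side, if any, removing its vertices from $W$. If $\sigma$ is closed, cap the new cuffs. The Euler characteristic increases, so the complexity decreases.

\item[Absorption] along a trivial cut that is disjoint from $\Gamma$ (with $S=\emptyset$) or is an edge between two boundary nodes (with $S$ its ends). Remove from $W$ the vertices outside $X_\sigma$ on the small side, and remove from $\Gamma$ everything drawn on that side or on $\sigma$, except the ends of $\sigma$. If $\sigma$ is an arc, remove the small side from $\Sigma$. Continue each interval containing one end of $\sigma$ to the midpoint of $\sigma$, and each interval containing both ends along all of $\sigma$. The vertices of $X_\sigma\setminus A$ now touch pairwise, and the depth is unchanged.

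\item[Pulling] an interior node $y$ along a curve in a face from $\partial\Sigma$ to $y$. Remove from $\Sigma$ a thin wedge along the curve with tip $y$. Continue the intervals containing the start of the curve around the wedge, and give $y$ a very short interval.

\item[Retiring] a set $Z$ of boundary nodes. While some $x\in Z$ has an edge in $\Gamma$, take its edge $xy$ next to the boundary. If $y$ is interior, pull it alongside this edge. The edge is now a cut; apply absorption or surgery to it. Finally remove the remaining nodes of $Z$ from $\Gamma$, keeping them as vortex vertices. The new intervals stay disjoint, so the depth grows by at most one.

\item[Peeling.] Pull all interior nodes incident with faces that meet $\partial\Sigma$, using disjoint new intervals, and then retire all boundary nodes. The depth grows by at most two. The new surface is contained in the old one, and all nodes at distance one from the boundary leave $\Gamma$. Hence the distance of each remaining node from the boundary decreases.
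\end{description}

A layout is \emph{$\rho$-clean} if all cuts of order at most $\rho$ are trivial, $\Gamma$ is connected, and no edge of $\Gamma$ joins touching vortex vertices. We can \emph{clean} any layout by surgeries, absorptions and removals of such edges from $\Gamma$. Indeed, if $\Gamma$ is disconnected and no surgery applies, then one of the curves bounding a thin neighborhood of a component has a node on its small side. Cleaning does not increase the depth. In a clean proper layout, each edge of $\Gamma$ is an edge of $G$ or joins two neighbors of a light component.

\begin{lemma}\label{lem-start}
If $m$ is bounded and there is no controlled model of $K_{3m}$, then there is a proper layout whose depth, complexity and $|A|$ are bounded.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm-gsw} to the torso given by Lemma~\ref{lem-localize}. The resulting tree decomposition has bounded adhesion, since its pieces have bounded clique number. Direct each edge of the tree towards the big component, and let $W$ be the bag of a sink. Then $W$ is central in $G$, and $\tau(W)$ is a subgraph of the corresponding piece. Representing each vertex of a vortex by an interval spanning its bags gives a layout.

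Apply two steps as long as possible: surgery along a cut of order at most three, and removal from $W$ of the nodes inside the small disk bounded by a triangle of interior nodes. The latter creates only light components. Afterwards no four interior nodes are pairwise adjacent, since the small disks of their four triangles would cover $\Sigma$ and contain no further node, contrary to Lemma~\ref{lem-node}. Thus each heavy component is adjacent to a vortex vertex, and all nodes adjacent to it are within distance two of $\partial\Sigma$. After two peelings none of its neighbors is a node, so those outside $A$ touch pairwise.
\end{proof}

\section{Linkages in surfaces}\label{sec-link}

In this section, $\Gamma$ is embedded in a surface $\Sigma$ with at least three cuffs. It is \emph{$r$-wide} if every closed normal curve of length less than $r$ is contractible, and every normal curve of length less than $r$ with ends on $\partial\Sigma$ is homotopic into $\partial\Sigma$, keeping its ends fixed. The boundary components of the universal cover are called \emph{lines}. If $\Gamma$ is $r$-wide, distinct lines are at distance at least $r$. No nontrivial deck transformation preserves two lines.

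\begin{lemma}\label{lem-rings}
Let $\Gamma$ be $r$-wide with $r>2t$. For each cuff $B$ there are nested cycles $O_2(B),\dots,O_t(B)$ in $\Gamma$, each bounding an annulus with $B$, such that all vertices of $O_j(B)$ have distance $j$ from $B$. The annuli of distinct cuffs are disjoint.
\end{lemma}
\begin{proof}
Consider the edges separating a face at distance $j-1$ from $B$ from a face at distance $j$. Their ends are at distance $j$. They form a subgraph with even degrees that separates $B$ from the other cuffs, so it contains a noncontractible cycle. A lift of this cycle stays within distance $t$ of a single line. The cycle is thus homotopic to a nonzero power of $B$, and being simple, it bounds an annulus with $B$~\cite{ep}. The cycles are nested by their distances. Cycles of different cuffs are disjoint and not homotopic, so their annuli are disjoint.
\end{proof}

We call these cycles \emph{rings}, and the annulus between $B$ and $O_t(B)$ is the \emph{collar} of $B$. The next proof uses shortest-path trees as in~\cite{erw}, and potentials in the spirit of Schrijver's homotopic routing~\cite{sch}. A polynomial bound for unrooted minors in closed surfaces was given in~\cite{gsw}.

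\begin{lemma}\label{lem-link}
For all $n,t,g$ there is $r>4t+4$, polynomial in $n+t+g$, with the following property. Let $\Sigma$ have complexity at most $g$, let $\Gamma$ be $r$-wide, and let $M$ be a set of at most $n$ disjoint proper arcs, each joining two distinct cuffs. After applying to $M$ a homeomorphism that fixes $\partial\Sigma$ pointwise, there are disjoint paths $P_\mu\subseteq\Gamma$, $\mu\in M$, such that each lift of $P_\mu$ joins the same two lines as a lift of $\mu$, and its vertices are at distance more than $t$ from all other lines.
\end{lemma}
\begin{proof}
Extend $\Gamma$ to a triangulation of $\Sigma$ having the ends of the arcs among its vertices. Measure a walk by its number of visits to $V(\Gamma)$. If the faces of $\Gamma$ are triangulated finely enough, walks and normal curves give the same distances, also in the universal cover. Let $T$ be a rooted spanning tree of shortest paths. Collapsing the triangles one by one from the boundary, across edges outside $T$, retracts $\Sigma$ onto $T$ together with fewer than $g$ further edges. Dual to these edges are disjoint proper arcs that cut $\Sigma$ into a disk containing $T$. By Theorem~\ref{thm-untangle}, we may assume that $M$ crosses these arcs at most $m=O((n+g)^4)$ times. The arcs of $M$ are then homotopic to walks that are covered by at most $2(m+n)$ root paths of $T$ in total, counted with multiplicity. Put $r=48(m+n)+4t+6$.

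A walk of length less than $r/2$ in the cover meets at most one lift of a given root path. Otherwise, since subpaths of root paths are shortest, we would get a noncontractible closed walk of length less than $r$. For distinct lines $L,L'$, let $i(L,L')$ be the number of lifts of arcs of $M$ that avoid both lines and separate them. For each such lift, the corresponding lifted walk meets a shortest walk from $L$ to $L'$. The latter splits into at most $4\dist(L,L')/r$ parts of length less than $r/2$. Therefore
\begin{equation}\label{eq-cut}
i(L,L')\le 8(m+n)\dist(L,L')/r\le\dist(L,L')/6.\tag{$*$}
\end{equation}

A \emph{side} is a component of the complement of a lifted arc, and $\bar\Omega$ denotes the side opposite to $\Omega$. Each side contains a line. For a line $L\subset\Omega$, let $n_\Omega(L)$ count the sides $\Omega'$ with $L\subset\Omega'\subseteq\Omega$. Then $n_\Omega(L)\le i(L,L')$ for each line $L'\subset\bar\Omega$. For a face $f$ of the lifted graph, put
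$$\psi_\Omega(f)=\min_{L\subset\Omega}\bigl(\dist(f,L)-3n_\Omega(L)\bigr),\qquad \phi_\Omega=\psi_\Omega-\psi_{\bar\Omega}.$$
The minimum is finite by \eqref{eq-cut}. These functions have three properties.
\begin{itemize}
\item On faces sharing a vertex, the values of $\phi_\Omega$ differ by at most $2$.
\item If $\Omega\subsetneq\Omega'$, then $\psi_{\Omega'}\le\psi_\Omega-3$ and $\psi_{\bar\Omega}\le\psi_{\bar\Omega'}-3$. Hence $\phi_{\Omega'}\le\phi_\Omega-6$.
\item If $f$ is within distance $t$ of a line in $\Omega$, then $\psi_\Omega(f)\le t$, and $\psi_{\bar\Omega}(f)\ge r/2-t$ by \eqref{eq-cut}. Hence $\phi_\Omega(f)<0$. Symmetrically, $\phi_\Omega>0$ within distance $t$ of the lines in $\bar\Omega$.
\end{itemize}

Choose a side $\Omega$ for each lifted arc $\tilde\mu$, equivariantly. Let $E(\tilde\mu)$ be the graph formed by the edges between a face with $\phi_\Omega<0$ and a face with $\phi_\Omega\ge0$. All faces at its vertices have $|\phi_\Omega|\le2$. Any two lifted arcs have nested sides, so the graphs $E(\tilde\mu)$ are pairwise disjoint. In particular, each projects injectively to $\Gamma$, and is finite.

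Let $\tilde\mu$ join $L_1$ and $L_2$. The vertices of $E(\tilde\mu)$ are at distance more than $t$ from all other lines, and those of odd degree lie on $L_1\cup L_2$. A generic curve from a line in $\Omega$ to a line in $\bar\Omega$ crosses $E(\tilde\mu)$ an odd number of times. It crosses each cycle, and each path with both ends on $L_1$ or both on $L_2$, an even number of times. So $E(\tilde\mu)$ contains a path from $L_1$ to $L_2$. Let $P_\mu$ be its projection.
\end{proof}

\section{Finding a topological minor}

From now until Section~\ref{sec-ex}, $G$ has no topological minor $H$. We begin with clique minors.

\begin{lemma}\label{lem-clique}
There is a bounded $m$ such that if $G$ has a controlled model of $K_{3m}$, then outcome (i) of Theorem~\ref{thm-main} holds.
\end{lemma}
\begin{proof}
A subcubic minor is a topological minor, so we may assume $\Delta=\Delta(H)$. Take $U$ from Lemma~\ref{lem-star} with $q=h(\Delta+1)$, and put $u=2q^2+1$. A \emph{bush} consists of a vertex $v$, its \emph{head}, and $\Delta$ disjoint trees in $G-v$. Each tree is rooted at a neighbor of $v$, contains exactly $u$ vertices of $U$, and has all its non-root leaves in $U$. Each tree thus meets at most $u$ components of $G-U$. We choose $m$ larger than the sizes of all sets below.

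Suppose that there are $h$ disjoint bushes. Let $Y$ be the set of their heads and $Z$ the set of their $h\Delta$ roots. A set $X$ with $|X|<|Z|$ misses one of the trees. This tree meets $C(X\cup Y)$, so its root lies there. Hence Theorem~\ref{thm-root} applies to $Z$ in $G-Y$. We can then join the roots in any prescribed pairs by disjoint paths, and we obtain a subdivision of $H$.

So a maximal family of disjoint bushes has fewer than $h$ members. Let $A$ consist of their heads, their vertices in $U$, and the neighbors of all components of $G-U$ that they meet. Then $|A|$ is bounded. A bush in $G-A$ is connected and meets $U$, so it would be disjoint from the family. Thus there is none.

Suppose that $v\notin A$ and $\kappa_A(v)\ge\Delta$. By~\cite[(8.5) and (12.1)]{rs10}, the function
$$Z\mapsto\min\{|X|:Z\cap C(A\cup\{v\}\cup X)=\emptyset\},$$
truncated at the order of the remaining tangle, is the rank function of a matroid on $V(G-A-v)$. The neighbors of $v$ have rank at least $\Delta$. The vertices of $U$ have rank at least $\Delta(u+1)$, as $U$ is central. So some independent set $Z$ consists of $\Delta$ neighbors of $v$ and $\Delta u$ further vertices of $U$. Theorem~\ref{thm-root} applies to $Z$ in $G-A-v$. Grouping the branch sets and pruning gives a bush with head $v$, a contradiction.
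\end{proof}

The next lemma lets us use edges that stand for light components.

\begin{lemma}\label{lem-lift}
Replace some light components in $G-A$ by cliques on their neighbors, and assign each added edge to a component giving rise to it. Then every triangle-free subdivision of $H$ in the resulting graph has a vertex of degree at least four with two edges assigned to the same component.
\end{lemma}
\begin{proof}
Suppose not. At most two edges of the subdivision are assigned to each component. A single edge can be replaced by a path through the component. Two edges $xy$, $xz$ can be replaced by a tree through it with leaves $x,y,z$, since $x$ has degree at most three. This gives a subdivision of $H$ in $G$.
\end{proof}

A proper layout is \emph{graded} by a template $(\Sigma;d_0;d_1,\dots,d_k)$ with all $d_i\le\Delta$ if $\min(\kappa_A(v),\Delta)$ is at most $d_0$ for every node $v$, and at most $d_i$ for every $v$ belonging to the $i$-th cuff. Put
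$$N=12h^4,\qquad t_0=\Delta+3,\qquad t=t_0+h^2.$$
We can now prove the key lemma. It is essential that $s$ depends neither on $p$ nor on $|A|$.

\begin{lemma}\label{lem-key}
For each $g$ there is $s$, polynomial in $g+h$, with the following property. Consider a $\rho$-clean layout of depth $p$ and complexity at most $g$, where $\rho\ge s$, graded by a template that $H$ fits. Then one of the following holds.
\begin{itemize}
\item[(a)] We have $d_0>3$, and at most $N$ punctures, $3s$ peelings and a cleaning give a layout all of whose nodes have $\kappa_A<d_0$.
\item[(b)] For some $i$ with $d_i>d_0$, there is $X\subseteq W$ with $|X|\le2h(t+p)$ such that $\kappa_{A\cup X}(v)<d_i$ for every $v\notin X$ belonging to the $i$-th cuff.
\end{itemize}
\end{lemma}
\begin{proof}
Let $r$ be given by Lemma~\ref{lem-link} for $N$, $t$ and $g+N+1$, and put $s=2r$. We assume that (a) and (b) fail and find a subdivision of $H$.

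\medskip\noindent\emph{Distant vertices.}
An \emph{$s$-disk} is a closed disk in the interior of $\Sigma$ that is the small side of a normal curve of length at most $s$. We choose nodes $v_1,\dots,v_{N+1}$ and $s$-disks $\Lambda_i\ni v_i$. Suppose that $j\le N$ of them have been chosen. Let $Y_j$ be the set of nodes within distance $2s$ of $\partial\Sigma\cup\partial\Lambda_1\cup\dots\cup\partial\Lambda_j$. In a copy of the layout, puncture at a point of each $\partial\Lambda_i$, peel $3s$ times, and clean. The resulting embedded graph $\Gamma_j$ is a connected subgraph of $\Gamma-Y_j$. By Lemma~\ref{lem-node} we obtain the following.

\begin{claims}\label{cl-core}
The graph $\Gamma_j$ meets every $C(X)$. In particular, it lies on the big side of each cut of the original layout with $S\subseteq Y_j$ and $|S|\le s$.
\end{claims}

Choose a node $v_{j+1}$ of $\Gamma_j$, with $\kappa_A(v_{j+1})\ge d_0$ if $d_0>3$. This is possible because (a) fails. Let $\Lambda_{j+1}$ be an $s$-disk containing $v_{j+1}$ with as many nodes and edges as possible. By (\ref{cl-core}), the boundary of any $s$-disk containing $v_{j+1}$ has a node outside $Y_j$, so it is at distance more than $s$ from $\partial\Sigma$ and from each earlier $\partial\Lambda_i$. Also $v_{j+1}\notin\Lambda_i$ by (\ref{cl-core}), and then $\Lambda_i\not\subseteq\Lambda_{j+1}$ by maximality. Thus the disks are disjoint.

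\begin{claims}\label{cl-max}
No $s$-disk whose boundary has length less than $s$ contains one of the disks $\Lambda_i$.
\end{claims}

Suppose that $\Lambda$ does. Since $\Gamma$ is connected and has nodes outside $\Lambda$, there is an edge $xy$ outside $\Lambda$ with $x\in\partial\Lambda$. Choose it next to $\partial\Lambda$ in the rotation at $x$. If $y\notin\partial\Lambda$, extend $\Lambda$ alongside this edge to reach $y$. Otherwise the edge forms two trivial cuts with the two arcs of $\partial\Lambda$. Their small disks and $\Lambda$ do not cover $\Sigma$, by Lemma~\ref{lem-node}, so one of these disks contains $\Lambda$ and the edge. In either case we contradict the choice of $\Lambda_i$.

Let $\Sigma^*$ be $\Sigma$ without the interiors of the $N+1$ disks.

\begin{claims}
The graph $\Gamma\cap\Sigma^*$ is $r$-wide in $\Sigma^*$.
\end{claims}

Consider a normal curve of length less than $r$ that is closed or has ends on $\partial\Sigma^*$. Suppose first that it meets $\partial\Sigma$. Then it avoids the disks $\Lambda_i$ and its nodes lie in $Y_0$. After a perturbation it decomposes into cuts. These are trivial, and by (\ref{cl-core}) their small disks contain no $v_i$, so they lie in $\Sigma^*$. Suppose now that the curve avoids $\partial\Sigma$. If it is not closed, its ends lie on the same $\partial\Lambda_i$, and we close it along the shorter part of $\partial\Lambda_i$. The closed curve decomposes into simple normal curves of length less than $s$. By (\ref{cl-max}), their small disks lie in $\Sigma^*$. This proves the claim.

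\medskip\noindent\emph{Fans.}
Take the rings of Lemma~\ref{lem-rings} in $\Sigma^*$. The \emph{heads} at a cuff of $\Sigma$ are the vertices belonging to it, and the only head at $\partial\Lambda_i$, for $i\le N$, is $v_i$. Let $\Sigma^\circ$ be the subsurface bounded by the rings $O_3$. Form $G^\circ$ from $G-A$ by replacing each light component that has a neighbor in $\Sigma^\circ$ by a clique. At the nodes in $\Sigma^\circ$, the graphs $G^\circ$ and $\Gamma$ have the same edges. Because of the rings $O_2$, no added edge is incident with a head.

The graph $\Gamma_N$ is connected, contains $v_{N+1}$, and avoids the rings of every cuff $B\ne\partial\Lambda_{N+1}$. So in $G-A$, each ring of $B$ separates the heads at $B$ from $\Gamma_N$. Together with (\ref{cl-core}) and Menger's theorem, this gives the following.

\begin{claims}\label{cl-fan}
If $v$ is a head at $B$, $d\le\Delta$ and $\kappa_{A\cup X}(v)\ge d$, then $G^\circ-X$ has a $d$-fan from $v$ to $O_t(B)$.
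\end{claims}

Let $G_B$ be the part of $G^\circ$ on and inside $O_t(B)$, including the vortex or the disk at $B$ and the attached components. Suppose that $B$ is the $i$-th cuff of $\Sigma$ and $d_i>d_0$. Let $y_0,\dots,y_l=y_0$ be the vertices of $O_t(B)$ in order. Join them to $B$ by shortest normal curves that form a forest and avoid the ends of intervals. Each curve meets each ring exactly once. Let $S_a$ consist of the nodes on the curve from $y_a$ and the vertices whose intervals contain its end, so $|S_a|\le t+p$. The \emph{sector} $J(a,b)$ is the component of $G_B-S_a-S_b$ containing $y_{a+1},\dots,y_{b-1}$; it is empty if $b\le a+1$. It is confined between the two curves. Hence it meets each ring in a path or not at all, and sectors over disjoint ranges are disjoint and appear in the same cyclic order on all rings.

Put $a_0=0$, and as long as possible let $a_{j+1}$ be the least $b$ such that $J(a_j,b)$ contains a $d_i$-fan from a head to $O_t(B)$. Suppose that we obtain fewer than $h$ sectors. Let $X$ be the union of $S_0$ and the sets $S_{a_j-1}\cup S_{a_j}$ for $j\ge1$. A fan avoiding $X$ would lie in some $J(a_j,a_{j+1}-1)$, or in $J(a_j,l)$ for the last $j$. This is impossible, so (\ref{cl-fan}) gives (b). Thus there are $h$ disjoint sectors with $d_i$-fans.

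Let $J$ be one of these sectors, or the graph $G_B$ for $B=\partial\Lambda_i$.

\begin{claims}\label{cl-tidy}
If $d\le\Delta$ and $J$ has a $d$-fan from a head $v$ to $O_t$, then it has one in which no path visits $O_3$ after visiting $O_{t_0}$.
\end{claims}

Choose the fan with as few edges as possible outside the $\Delta$ connected graphs $Q_j=O_j\cap J$, $4\le j\le t_0$. Suppose that one of its paths $P$ returns to $O_3$ by an edge $e$ after visiting $O_{t_0}$. In the union of the fan and the graphs $Q_j$, with $e$ deleted, some set of at most $d-1$ vertices separates $v$ from $O_t$. This set meets each of the other $d-1$ paths. So it misses $P$, and it misses some $Q_j$. But $P$ meets $Q_j$ both before and after $e$, a contradiction.

The \emph{tail} of a path in such a fan is its part from its last vertex on $O_3$. Tails lie in $\Gamma\cap\Sigma^\circ$, and the rest of the fan lies strictly inside $O_{t_0}$.

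\medskip\noindent\emph{The subdivision.}
Take an embedding showing that $H$ fits the template, and move the vertices of degree at most $d_0$ off the boundary. Split each remaining boundary vertex into consecutive leaves on its cuff. Near a cuff with $n$ leaves, add $n$ concentric cycles crossing the $n$ pendant edges. Replace each crossing by two adjacent vertices of degree three, so that the edges leaving each cycle go alternately inwards and outwards. Each cycle can be used to shift the $n$ paths by zero or one position, so together the cycles can undo any cyclic shift of the leaves. Finally subdivide every edge twice. The resulting graph $F$ has at most $N$ interior vertices and at most $N$ edges.

Remove a small disk around each interior vertex of $F$, and further disks from faces, $N+1$ disks in all. Identify the result with $\Sigma^*$ by a homeomorphism fixing $\partial\Sigma$, with $\Lambda_{N+1}$ corresponding to a disk in a face. The edges of $F$ become a system $M$ of arcs, and no two of them join the same pair of cuffs. Call a cuff \emph{active} if it carries leaves or comes from a vertex of degree at least four. Each arc has at most one active end. Apply Lemma~\ref{lem-link}, and shorten each $P_\mu$ to a minimal path between the rings $O_{t_0}$ of its two cuffs. At each inactive cuff, join the at most three arriving paths along $O_{t_0}$.

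For each vertex of $H$ of degree $d\ge4$, choose a $d$-fan at its cuff as in (\ref{cl-tidy}). On a cuff of $\Sigma$, use distinct sectors in the cyclic order of these vertices. Let $B$ be an active cuff with $n\le h^2$ arcs. Consider the union of its $n$ tails, its $n$ paths $P_\mu$, and the rings $O_{t_0}(B),\dots,O_t(B)$. Each of these rings meets all the tails and all the paths, and a set of fewer than $n$ vertices misses a tail, a ring and a path. So the union contains $n$ disjoint paths from the starts of the tails to the far ends of the paths $P_\mu$. The unions for different cuffs are disjoint, and they meet the rest of our construction only in these ends.

A lift of $P_\mu$ meets the collars of only two lines. Hence the lifts of each new path join the collars of the same pairs of lines as the lifts of the corresponding arc. The lifts starting at one line lead to distinct lines. As the cover is planar, the new paths therefore start on $O_3(B)$ in the cyclic order in which the arcs start on $B$. So at each cuff of $\Sigma$ the fans are attached to the leaves of $F$ as in $H$, up to a cyclic shift, which the concentric cycles undo. We obtain a triangle-free subdivision of $H$ in $G^\circ$ whose vertices of degree at least four are heads. This contradicts Lemma~\ref{lem-lift}.
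\end{proof}

\section{The structure}\label{sec-struct}

We first iterate Lemma~\ref{lem-key}.

\begin{lemma}\label{lem-process}
Every proper layout with bounded parameters can be transformed into a $2p\Delta$-clean layout of depth $p$, with bounded parameters, that is graded by a template which $H$ does not fit. The transformation consists of a bounded number of deletions, punctures, peelings and cleanings.
\end{lemma}
\begin{proof}
Let the initial depth be $p_0$ and the initial complexity $g_0$. Put $g=g_0+\Delta N$, take $s$ from Lemma~\ref{lem-key}, and put $p=p_0+6s\Delta$ and $\rho=2p\Delta$. Clean the layout and set all $d_i$ to $\Delta$. While $H$ fits the template, apply Lemma~\ref{lem-key}. In case (a), pass to the new layout, decrease $d_0$, and reset the other $d_i$ to $\Delta$. In case (b), move $X$ to $A$, decrease $d_i$, and clean; if this involves a surgery, reset all $d_j$ with $j\ge1$ to $\Delta$. The layout stays graded, because an absorption adds to a cuff only nodes and vertices of light components, and $d_j\ge d_0\ge3$.

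Case (a) occurs at most $\Delta$ times. So the depth never exceeds $p$, the complexity never exceeds $g$, and there are at most $g$ surgeries in all. Between two resets, case (b) occurs at most $g\Delta$ times. Thus the process ends, and $|A|$ grows by at most
\[g(\rho+2p)+(g+\Delta+1)\,g\Delta\cdot2h(t+p).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Lemmas~\ref{lem-clique} and~\ref{lem-start}, either (i) holds or Lemma~\ref{lem-process} applies. In the latter case, replace each $d_i$ that equals $\Delta$ by $\infty$ and apply Lemma~\ref{lem-convert}. Neither step makes $H$ fit the template. Vertices of light components have $\kappa_A\le3$, so (ii) holds.
\end{proof}

For Theorem~\ref{thm-poly}, we must turn the bounds on $\kappa_A$ into bounds on degrees and describe the patches. We follow the plan of~\cite{dv}. Given a family of disks with normal boundaries, the \emph{skeleton} of an embedded graph is obtained by deleting everything inside the disks and adding their boundaries as cycles, with three new vertices on each boundary segment.

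\begin{lemma}\label{lem-disks}
Let $\Gamma$ be embedded in a surface of genus $g$ with nonempty boundary, so that every simple closed normal curve of length at most $q$ bounds a disk. Let $U\subseteq V(\Gamma)$ contain the boundary vertices, and let each component $K$ of $\Gamma-U$ have at most $q$ neighbors. Then there are disks with normal boundaries, meeting each other and the boundary of the surface only in vertices, such that
\begin{itemize}
\item each $K$ lies inside a disk, and each disk contains some $K$ adjacent to all vertices on its boundary, and
\item a vertex of degree $d$ in $\tau(U)$ that lies in the skeleton has degree $O((g+1)(d+1)^2)$ there.
\end{itemize}
The boundaries of the disks can be drawn arbitrarily close to the components $K$ and their incident edges.
\end{lemma}
\begin{proof}
Take a thin neighborhood of $K$ and its incident edges, pinched at $N(K)$. Its frontier decomposes into simple closed normal curves of length at most $q$. By parity, one of them separates $K$ from the boundary, and so bounds a disk containing $K$. The neighborhood of any other component lies inside or outside this disk. Thus the disks are nested or have disjoint interiors, and we keep the maximal ones.

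If two disks have the same two boundary vertices and no others, then a segment of each together bound a disk, and we replace them by the union of the three disks. If two disks have the same single boundary vertex and are consecutive around it, we merge them there. Repeat these steps as long as possible. A vertex of degree $d$ in $\tau(U)$ then lies on at most $d$ disks with two boundary vertices. It lies on at most $(2g+2)d^2$ disks with more, since $K_{3,2g+3}$ does not embed. Between consecutive such disks and edges, it lies on at most one further disk.
\end{proof}

In the next two lemmas, $H$ is planar and $b=\mf(H,S^2)\ge1$.

\begin{lemma}\label{lem-plane}
There are bounded $q,m,a$ such that if $G$ is embedded in the sphere and has a tangle of order $\theta$, then all but at most $a$ of the vertices with $\kappa_\emptyset>q$ can be divided into fewer than $b$ classes of diameter at most $m$.
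\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem-process} to the layout with $\Gamma=G$. If we cap a closed cut by its other side in the sphere, all surfaces are subsurfaces of the sphere. As $H$ does not fit the final template, $d_0<\Delta$ and fewer than $b$ cuffs have $d_i=\Delta$. Let $q$ be an upper bound on $|A|+2p+\rho+\Delta$. Every vertex outside $A$ with $\kappa_\emptyset>q$ lies in $W$ and has $\kappa_A\ge\Delta$, so it is a vortex vertex of one of these cuffs. It remains to show that two such vertices $u,v$ at distance more than $m$ in $G$ lie on different cuffs.

The level sets of the distance from $u$ give $m-2$ disjoint cycles separating $u$ from $v$. Call one of them \emph{alive} as long as it is a cycle of $\Gamma$ with no boundary node. Pulling and absorption never move a vertex or an interval across a cycle that stays alive. Moving a vertex to $A$ kills at most one cycle. The pulls of one peeling kill at most four cycles per cuff, the two nearest on each side. Finally, a cycle that avoids $X_\sigma$ cannot lie on the small side of a cut $\sigma$, because $|X_\sigma|\le q$, so both $u$ and $v$ lie in or are adjacent to $C(X_\sigma)$. Thus only a bounded number of cycles die. For a larger $m$, a surviving cycle separates the cuffs of $u$ and $v$.
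\end{proof}

We use the standard recursion of Robertson and Seymour~\cite{rs10} twice. Let $X$ be a set of $3\theta$ vertices. If some set $W$ of fewer than $\theta$ vertices leaves at most $2\theta$ vertices of $X$ in each component of $G-W$, we call $W$ \emph{balanced}. If there is no balanced set, the components with more than $2\theta$ vertices of $X$ define a tangle of order $\theta$. When $W$ is balanced, or central for this tangle, each component $K$ of $G-W$ satisfies
\begin{equation}\label{eq-rec}
|N(K)\cup(K\cap X)|<3\theta.\tag{$**$}
\end{equation}
The constants produced by the recursion depend polynomially on $\theta$. They play no role in its choice.

\begin{lemma}\label{lem-patch}
There are bounded $D,m,a$ such that if $G$ is embedded in a disk with fewer than $3\theta$ boundary vertices, then it is a subgraph of a $(12\theta,b,D,m,a)$-patch with the same boundary vertices.
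\end{lemma}
\begin{proof}
We use induction on the number of interior vertices. If $|V(G)|\le3\theta$, then $G$ is basic. Otherwise, some interior vertex $y$ can be joined to the boundary by a curve that meets $G-y$ only in edges between boundary vertices. Choose a set $X$ of size $3\theta$ containing $y$ and the boundary vertices. Let $W$ be a balanced set if there is one. Otherwise, take $W$ from Lemma~\ref{lem-star}, with $q$ from Lemma~\ref{lem-plane}. Apply Lemma~\ref{lem-disks} to $W\cup X$. By \eqref{eq-rec}, each disk has fewer than $3\theta$ boundary vertices, and $y$ is not inside any of them. By induction their contents are subgraphs of patches. After adding isolated boundary vertices, these can be pasted into the skeleton.

It remains to show that the skeleton is basic. Its new vertices have degree two, so this is clear if $W$ is balanced. Otherwise, its vertices outside $X$ with $\kappa_\emptyset\le q$ have bounded degree. With a bounded number of exceptions, the remaining ones form fewer than $b$ classes of bounded diameter in $G$.

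We check that distances stay bounded in the skeleton. A short normal curve can be kept in the outer disk at a cost of $3\theta$. It has a vertex inside only boundedly many disks of the family, and we can cross each of these as a face of the skeleton at a cost of two. In any other disk, each piece of the curve has both ends on one boundary segment, because some $K$ is adjacent to all boundary vertices of the disk. Such a piece can be pushed out at no cost.
\end{proof}

We now drop the assumption that $H$ is planar, and prove the local form of Theorem~\ref{thm-poly}.

\begin{lemma}\label{lem-local}
Every tangle of order $\theta$ has a central set whose torso, after deleting a bounded number of vertices, satisfies (D1), (D2) or (D3) with bounded constants.
\end{lemma}
\begin{proof}
If $\kappa_A$ is bounded outside some set $A$ of bounded size, then Lemma~\ref{lem-star} applied to $G-A$ gives (D1). So assume that there is no such set. By Lemmas~\ref{lem-clique} and~\ref{lem-start}, we have a layout as in Lemma~\ref{lem-process}. If $H$ does not embed in $\Sigma$, then Lemma~\ref{lem-convert} gives (D2). Otherwise $d_0<\Delta$. Call the cuffs with $d_i=\Delta$ and their vortex vertices \emph{special}. There is a special cuff by our assumption, and the following holds.

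\begin{claims}\label{cl-special}
$H$ has no embedding in $\Sigma$ with all vertices of degree at least four on special cuffs.
\end{claims}

If $H$ is planar, form $H'$ as follows. At each vertex $u$ of degree at least four, subdivide each incident edge and double its part at $u$; then subdivide all edges. We have $\mf(H',S^2)=\mf(H,S^2)\ge1$. The graph $\Gamma$ has no subdivision of $H'$. Indeed, each light component would be assigned at most two of its edges. By Hall's theorem we could keep one path of each doubled pair so that the edges kept at $u$ are assigned to distinct components, contrary to Lemma~\ref{lem-lift}. Put $q=2p\Delta$. By Lemma~\ref{lem-patch} for $H'$, the part of $\Gamma$ in any disk with a normal boundary of length at most $q$ is a subgraph of a patch with second parameter $\mf(H,S^2)$ and all other parameters bounded. If $H$ is not planar, this is trivial.

We now work in $G'=\tau(W)-A$, with its haven and the layout whose central set is $V(G')$. Every non-special vertex $v$ has $\kappa_\emptyset(v)\le q$ in $G'$. To see this, take a set witnessing $\kappa_A(v)<\Delta$ in $G$, and replace its vertices in each component $K$ of $G-W$ by $N(K)\setminus(A\cup\{v\})$. Let $U$ be given by Lemma~\ref{lem-star} for $G'$ and $q$. A component of $G'-U$ is \emph{outer} if it contains a vortex vertex, and \emph{inner} otherwise. Since the layout is $q$-clean, Lemma~\ref{lem-disks} encloses the inner components in disks. Each node of an outer component is joined to the boundary within that component, so the outer components and their edges lie outside the disks.

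Our aim is to move the neighborhoods of the outer components into the vortices. For a vertex $z$ in no outer component, let $V_z$ consist of $z$ and the adjacent outer components. For a set $X$, put $X^*=\{z:V_z\cap X\ne\emptyset\}$, so that $|X^*|\le q|X|$. Contract edges within outer components, onto boundary nodes, until these components have no interior nodes. The contracted graph has a haven, which assigns to $X$ the component containing the image of $C(X^*)$. Retire the nodes of the outer components and apply Lemma~\ref{lem-convert}. We obtain sets $A_1\subseteq W_1$ and an outgrowth. All curves used run along edges at outer components, so each disk is discarded or survives intact, apart from boundary vertices moved to $A_1$.

After a surgery, call a cuff special if it shares a segment with a previously special cuff. This preserves (\ref{cl-special}), since vertices on a cuff can be slid into any of its segments. Hence the final surface $\Sigma_1$ has fewer than $\mf(H,\Sigma_1)$ special cuffs.

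Put $W_2=W_1^*$ and $A_2=A_1^*$. Each component of $G'-W_2$ is an outer component, or has its image in a component $Q$ outside $W_1$ and its neighbors in $N(Q)^*$. So $W_2$ is central. Let $z\in W_2\setminus A_2$. If $z$ is an interior node, then $V_z=\{z\}$, because no vertex of an outer component is a node any more. Otherwise $V_z\cap W_1$ is connected within one vortex, so it meets consecutive bags. If $z$ is special, this vortex lies on a special cuff. Indeed, $V_z$ is connected and avoids $A_1$, so no surgery discards any of its vertices, and whenever another step discards one of its vortex vertices, it retains one on the same cuff. Finally, if $z,z'\in W_2\setminus A_2$ are adjacent in the torso of $W_2$, then $V_z\cap W_1$ and $V_{z'}\cap W_1$ meet or are adjacent in the torso of $W_1$. So $zz'$ is an embedded edge, or both sets meet a common bag.

Therefore, replacing each bag $R$ by $R^*$ and deleting $A_2$ expresses $\tau(W_2)-A_2$ as an outgrowth of bounded depth. Here the bag of a deleted boundary vertex is merged with an adjacent bag. A vortex that loses all its boundary vertices has bounded size, and we add it to $A_2$.

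If $H$ does not embed in $\Sigma_1$, we have (D2). If there is no special cuff, then every special vertex outside $A_2$ lies outside the central set, so $\kappa_{A\cup A_2}$ is bounded, contrary to our assumption. In the remaining case $2\le\mf(H,\Sigma_1)<\infty$. Let $G''$ be the outgrowth with its embedded part replaced by the skeleton for the surviving disks. Apart from new vertices of degree two, its vertices lie in $U$. Let $z\in U$ be a non-special vertex of $G''$. Its degree in the skeleton is bounded by Lemmas~\ref{lem-star} and~\ref{lem-disks}. Each of its neighbors in a vortex is one of its at most $3q^2$ neighbors in $\tau(U)$, or is adjacent to a component of $G'-W_2$ containing one of them. So $z$ has bounded degree in $G''$, and the central set $W_2\cup A$ of $G$ satisfies (D3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-poly}]
We show by induction on $|V(G)|$ that for each set $X$ of at most $3\theta$ vertices, the decomposition can be chosen so that $X$ is a clique in one piece. If $|V(G)|\le3\theta$, one piece suffices. Otherwise enlarge $X$ to size $3\theta$. Let $W$ be a balanced set if there is one, and the set of Lemma~\ref{lem-local} if there is none. For each component $K$ of $G-W$, put $X_K=N(K)\cup(K\cap X)$. By \eqref{eq-rec}, the set $N[K]$ misses a vertex of $X$, so induction applies to $G[N[K]]$ and $X_K$.

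We attach these decompositions to the piece obtained from $G[W\cup X]$ by making $X$ and all $X_K$ cliques. Deleting $X$ from this piece leaves $\tau(W)-X$. If $W$ is balanced, this graph has bounded size. Otherwise it satisfies the same outcome as $\tau(W)$, with bounded constants: we merge bags as in the preceding proof, and on each cycle bounding a patch we replace a deleted vertex by a new vertex of degree two.
\end{proof}

\section{Limits of the structure}\label{sec-ex}

In both proofs below, the allowed pieces have clique number at most some $\omega$ independent of $n$, and $n$ is sufficiently large. A clique-sum gives a tree decomposition of adhesion at most $\omega$. For each bag $W$, the piece contains $\tau(W)$, and each component of $G-W$ has at most $\omega$ neighbors. A minor model all of whose branch sets meet $W$ gives a model in $\tau(W)$.

\begin{proof}[Proof of Proposition~\ref{prop-degree}]
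Take a $3$-connected triangle-free cubic graph $Q$ with a $K_n$ minor. Obtain $G$ by replacing each vertex by a clique of size $s$, its \emph{fiber}, and each edge by a complete bipartite graph. Among any $3s+2$ vertices, two lie in distinct nonadjacent fibers, and these are separated by $3s$ vertices. So $G$ has no subdivision of $K_{3s+2}$.

The branch sets of the clique model in $Q$ give pairwise adjacent connected sets in $G$, so some bag $W$ meets all of them. Pieces of types (D2) and (D3) have no large clique minors~\cite{jw}, so this piece has type (D1). Let $Z$ be the set of vertices of $Q$ whose fibers lie in $W$. Each branch set meets $Z$. Otherwise, choosing a vertex outside $W$ in each of its fibers would give a component of $G-W$ with at least $n-1$ neighbors. Thus $|Z|\ge n$.

Each $z\in Z$ has a $3$-fan to $Z\setminus\{z\}$ in $Q$, so the vertices of its fiber have degree at least $(s-1)+3s$ in $\tau(W)$. All degrees in $\tau(W)$ are at most $4s\omega$. Hence deleting $a$ vertices leaves a vertex of degree at least $4s-1$.
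\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-k5}]
Take a grid with $n$ rows, whose columns are divided into $n$ blocks of $n$ consecutive columns and $n$ blocks of four consecutive columns. Above each large block add a \emph{hub} adjacent to its top vertices. Above each small block, with top vertices $x_1,\dots,x_4$, add the crossing edges $x_1x_3$ and $x_2x_4$. Split each grid vertex of degree four into two adjacent vertices of degree three, without creating crossings, and call the result $G$. All hubs and all crossings lie on the outer face.

Suppose that $G$ contains a subdivision of $K_5$. Its branch vertices are hubs. Regard them, and the crossings at which both edges are used, as the vertices of an outerplanar graph, and extend this graph to a triangulated polygon. Some triangle has at most two branch vertices strictly beyond each of its sides. Suppose that a side has $j$ branch vertices among its ends and $m\in\{1,2\}$ beyond it. Then $m(5-j-m)$ of the ten paths pass through its $2-j$ crossings, so $m(5-j-m)\le2(2-j)$. This forces $j=0$ and $m=1$. Hence there are at most three branch vertices in all, a contradiction.

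Suppose that $G$ has a decomposition as in the statement. Any two hubs are joined by $n$ internally disjoint paths, so all hubs lie in one bag $W$. Each hub has an $(n-1)$-fan to the other hubs, and so has degree at least $n-1$ in $\tau(W)$. The piece must therefore have genus at most $c$ after deleting $c$ vertices.

Every connected set that meets more than $\omega$ rows meets $W$. Otherwise its component $K$ in $G-W$ would contain a whole row, and a column avoiding $N(K)$ would join this row to a hub outside $N(K)$. Now each small block contains a model of $K_5$ whose branch sets all meet more than $\omega$ rows. Two branch sets are the top $\omega+1$ rows of the second column and of the third column. The next $\omega+1$ rows of these two columns form a third. The last two are the fourth column, and the first column extended along the next row to reach it. Thus $\tau(W)$ contains $n$ disjoint nonplanar subgraphs, and after deleting $c$ vertices its genus is at least $n-c>c$.
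\end{proof}

\end{document}
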